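\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\hh}{\widehat{\mathfrak{h}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hot}{\,\widehat{\otimes}\,}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}

\title{Elliptic algebra, winding subalgebra\\ and root of unity limit at arbitrary level}
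\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit of the level-$k$ elliptic algebra $U_{q,p}(\gh)$ in which
$q\to1$ and $p$ tends to a primitive $r$-th root of unity, for every simple Lie
algebra $\g$ and every positive integer $k$. The spaces of states converge to sums of
modules of the coset $\gh_{kr}\oplus\gh_{\kappa}/\gh_{kr+\kappa}$, with explicit
multiplicity spaces independent of $\kappa$. The vertex operators of type I and type II
converge to the corresponding sums of coset vertex operators, so that their blocks on
the sphere and the torus converge order by order. The result holds for generic momenta
at all non-critical levels, and also for all admissible weights, which include the
unitary series. The proof shows that the extremal projector of $U_q(\gh)$ degenerates to
that of a winding subalgebra of $\gh$.
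\end{abstract}

\section{Introduction}

The AGT relation \cite{AGT} has two well-known extensions. Gauge theory on
$\mathbb{R}^4/\Z_r$ is matched with the coset
$\slh(N)_r\oplus\slh(N)_\kappa/\slh(N)_{r+\kappa}$ \cite{BF,NT}, and gauge theory on
$\mathbb{R}^4\times S^1$ is matched with the deformed Virasoro and $W$ algebras
\cite{AY}. On the gauge theory side, the first is obtained from the second by sending the
two deformation parameters to an $r$-th root of unity. One therefore expects the deformed
2d theory to become the coset theory in the same limit.

This limit goes back to Uglov \cite{Ugl}. Belavin, Bershtein and Tarnopolsky \cite{BBT}
formulated the expectation for the Ding--Iohara--Miki algebra. They proved it for gauge
group $U(1)$ and $r=2$, and Spodyneiko \cite{Spo} treated $U(1)$ for all $r$. Its
prediction for super-Virasoro singular vectors is proved in \cite{BV}. Itoyama, Oota and
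Yoshioka found parafermions in the limit of the screening currents of type $A$
\cite{IOY13,IOY14}. In \cite{IOY17} they proposed that the natural setting is the
face-type elliptic algebra $U_{q,p}(\gh)$ \cite{Kon,JKOS98}, and that the correlation
functions of its vertex operators should turn into coset blocks. For $\g=\mathfrak{sl}(2)$
at level one they supported this by showing that the parafermions and the boson which
appear in the limit have the central charge of the coset.

A central charge determines neither the modules nor the blocks. The question is most
delicate at rational levels, which are the ones occurring in \cite{IOY17}. There the
relevant modules are not Fock spaces, and one has to control the null vectors in the limit.

In this paper we prove the statement for modules and vertex operators, for every simple
$\g$ and every level $k\ge1$. Let $\omega$ be a primitive $r$-th root of unity, and put
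\be\label{limit}
q=e^{\hbar},\qquad p=\omega\,q^{2m/r},\qquad p^*=pq^{-2k}=\omega\,q^{2m^*/r},
\qquad m^*=m-kr,
\ee
where $m$ is any complex number with $m,m^*\neq0$. We show (Theorem \ref{main}) that as
$\hbar\to0$
\be\label{slogan}
U_{q,p}(\gh)\ \text{at level }k\quad\longrightarrow\quad
\frac{\gh_{kr}\oplus\gh_{\kappa}}{\gh_{kr+\kappa}}\ \times\ \frac{\gh_k}{\gh_{kr}},
\qquad \kappa=m^*-h^\vee .
\ee
The second factor is the Kac--Wakimoto coset of the winding subalgebra
$\g[t^{\pm r}]\subset\g[t^{\pm1}]$ \cite{KW90,Bou}, and it does not depend on $m$. The
meaning of \eqref{slogan} is that the spaces of states converge, as subspaces of an
explicit ambient space, to those of the right hand side, and that all matrix elements of
the vertex operators converge with them. Both generic and admissible weights are covered.
The central charge of \cite{IOY17} is recovered for $\g=\mathfrak{sl}(2)$, $k=1$.

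We use the $q$-deformed coset construction of the spaces of states and of the vertex
operators \cite{JMO,JS}, and no free fields. The main tool is the extremal projector
\cite{AST,KhT}. We compute it from the Casimir operator, by a recursion like the one
known for the dynamical twist \cite{ABRR,JKOS97}. The key observation is that its poles
do not move with $\hbar$. This lets us pass from generic weights to degenerate ones.

The closest earlier work on the algebraic side is Mudrov's \cite{Mud}. For
finite-dimensional $U_q(\g)$ he studies highest weights which tend to a point of the
maximal torus as $q\to1$, and relates them to the centralizer of that point by means of
extremal projectors and explicit Shapovalov elements. Our winding subalgebra is an affine
instance of such a centralizer. The relation between winding subalgebras and parafermions
is due to Marotta \cite{Mar}.

Our results concern the 2d side, and the vertex operators attached to finite-dimensional
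modules. Blocks are treated as formal series. We make no claim about the convergence of
their sums or about their equality with Nekrasov functions.

Section 2 fixes the notation for $U_{q,p}(\gh)$. Section 3 describes the level-$k$ spaces
of states and their vertex operators. Section 4 states and proves the theorem, and ends
with the currents, the central charge and the case of $\mathfrak{sl}(2)$. The facts we use
about affine Lie algebras are collected in appendix A.

\section{Elliptic algebra $U_{q,p}(\gh)$}

Let $\gh=\fn_-\oplus\hh\oplus\fn_+$ be the untwisted affine Lie algebra of a simple Lie
algebra $\g$, with the grading element included. Long roots have square length $2$. We write
$\alpha_0,\dots,\alpha_l$ for the simple roots, $\cQ\supset\cQ_+$ for the root lattice and
its positive cone, $\delta$ for the null root, and $\rho$ for a Weyl vector, so that
$(\rho,\delta)=h^\vee$. For a real root $\gamma$ we put $\gamma^\vee=2\gamma/(\gamma,\gamma)$.

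The quantum group $U_q(\gh)$ has Chevalley generators $E_i,F_i,K_i^{\pm1}$. With
$q_i=q^{(\alpha_i,\alpha_i)/2}$,
\be\label{cop}
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\quad
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\quad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .
\ee
The $E_i$ generate $U^+$ and the $F_i$ generate $U^-$. Modules are graded by $\hh^*$, and
$N[\nu]$ is the weight space of weight $\nu$.

Let $V_\Lambda$ be the integrable module with highest weight $\Lambda$ of level $k$. On it
act the Drinfeld generators $a_{i,n}$ and
$x_i^\pm(z)=\sum_n x^\pm_{i,n}z^{-n-1}$ ($1\le i\le l$), normalized by
\be
[a_{i,n},x_j^+(z)]=\frac{[(\alpha_i,\alpha_j)n]_q}{n}q^{-k|n|}z^nx_j^+(z),\qquad
[a_{i,n},x_j^-(z)]=-\frac{[(\alpha_i,\alpha_j)n]_q}{n}z^nx_j^-(z),
\ee
where $[x]_q=(q^x-q^{-x})/(q-q^{-1})$. The currents of $U_{q,p}(\gh)$ are obtained from
these by dressing \cite{JKOS98,FKO}:
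\be\label{dress}
e_i(z)=D_i^+(z)\,x_i^+(z)\,e^{-Q_i},\qquad f_i(z)=x_i^-(z)\,D_i^-(z),
\ee
\be\label{Dpm}
\begin{split}
D_i^+(z)&=\exp\Bigl(-(q-q^{-1})\sum_{n>0}\frac{(p^*q^k)^n}{1-p^{*n}}\,a_{i,-n}z^n\Bigr),\\
D_i^-(z)&=\exp\Bigl((q-q^{-1})\sum_{n>0}\frac{p^n}{1-p^{n}}\,a_{i,n}z^{-n}\Bigr).
\end{split}
\ee
Here $e^{-Q_i}$ shifts the dynamical parameters and commutes with $U_q(\gh)$. For
$\g=\mathfrak{sl}(2)$ and $k=1$ this is the elliptic Frenkel--Kac construction used in
\cite{IOY17}.

\subsection{$q\to1$ limit: lattices}

Let $A$ be the ring of convergent power series in $\hbar$ and $\K$ its field of fractions.
We work over $\K$, with $q^x=e^{\hbar x}$. A statement which involves finitely many weight
spaces then specializes to all small $\hbar\ne0$.

A \emph{lattice} $N_A$ in a graded space $N$ is the $A$-span of a homogeneous basis. The
\emph{limit} of $N$ is $\bar N=N_A/\hbar N_A$, and a bar always denotes reduction modulo
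$\hbar$. A graded subspace $N'$ has the lattice $N'\cap N_A$, which is a direct summand of
$N_A$. Thus $\bar N'$ is a subspace of $\bar N$ with the same graded dimension as $N'$. In
each degree it is the limit of $N'$ in the Grassmannian. An operator is \emph{regular} if it
preserves the lattices, that is, if its matrix elements are holomorphic at $\hbar=0$.

The $A$-subalgebras $U_A^\pm$ generated by the $E_i$ and by the $F_i$ are lattices with
limits $U(\fn_\pm)$. The lattice generated by the highest vector of $V_\Lambda$ has as its
limit the irreducible integrable $\gh$-module $\bar V_\Lambda$ \cite[Ch.~33]{Lus}. The
Drinfeld generators are regular on $V_\Lambda$ and tend to the loop generators
$\alpha_i\otimes t^n$ and, up to normalization, $e_{\pm\alpha_i}\otimes t^n$ \cite{Beck}.

\section{Level $k$ modules of $U_{q,p}(\gh)$}

In the coset construction the elliptic nome is $q^{2(\kappa'+h^\vee)}$, where $\kappa'$ is
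the level of an auxiliary $U_q(\gh)$-module \cite{FR,JMO}. If the nome is not to tend to
$1$ together with $q$, the $K_i$ must not tend to $1$ on that module.

Let $s:\cQ\to\C^\times$ be a character, and fix square roots $s(\alpha_i)^{1/2}$. A module
is \emph{of type $s$} if $K_i$ acts on the weight $\nu$ by
$s(\alpha_i)^{1/2}q^{(\alpha_i,\nu)}$. On such a module we rename $s(\alpha_i)^{-1/2}K_i$ as
$K_i$, and $s(\alpha_i)^{1/2}F_i$ as $F_i$. Then $K_i$ acts by $q^{(\alpha_i,\nu)}$, and
\be
[E_i,F_j]=\delta_{ij}\frac{s(\alpha_i)K_i-K_i^{-1}}{q_i-q_i^{-1}} .
\ee
If $N$ is of type $s$ and $V$ is of type $1$, then $N\otimes V$ is of type $s$, and the
coproduct formulas in \eqref{cop} hold unchanged for the renamed generators.

We label highest weights after a shift by $\rho$. Thus $M(\lambda)$ is the Verma module of
type $s$ with highest vector $v_\lambda$ of weight $\lambda-\rho$, and $L(\lambda)$ is its
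irreducible quotient. Both carry the lattice $U_A^-v_\lambda$. Note that $E_i$ is not regular
on them when $s(\alpha_i)\neq1$. We write $\Sing_\mu N$ for the space of vectors in
$N[\mu-\rho]$ killed by all $E_i$.

\subsection{Casimir operator and reducibility}

For $\eta\in\cQ_+$ put
\be
\ell_\eta(\mu)=2(\mu,\eta)+(\eta,\eta),\qquad c_\eta(\mu)=s(\eta)\,q^{\ell_\eta(\mu)} .
\ee
We use two standard facts.

The first concerns the Casimir operator \cite[\S6.1]{Lus}. There are elements
$\Theta_\eta=\sum_a y_{\eta,a}\otimes x_{\eta,a}$ of $U^-[-\eta]\otimes U^+[\eta]$, with
$\Theta_0=1\otimes 1$, such that $\Omega=\sum_{\eta,a}y_{\eta,a}K_\eta x_{\eta,a}$ satisfies
\be\label{cas}
\Omega\, yv=c_\eta(\mu)\,y\,\Omega v,\qquad
E_i\,\Omega v'=c_{\alpha_i}(\mu)\,\Omega E_iv'
\ee
on modules of type $s$ with weights bounded above. Here $y\in U^-[-\eta]$, the vectors $yv$
and $v'$ have weight $\mu-\rho$, and $K_\eta$ acts on the weight $\nu$ by $q^{(\eta,\nu)}$.
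The renaming of generators cancels in $y_{\eta,a}K_\eta$, so $\Theta_\eta$ does not depend on
$s$. The $\Theta_\eta$ come from the universal $R$-matrix by applying the antipode to one
factor. The quasi-classical limit of the $R$-matrix \cite{Dri,EK} says that
\be\label{qcl}
\Theta_\eta\equiv2\hbar\,\theta_\eta \pmod{\hbar^2U_A^-\otimes U_A^+},\qquad
\theta_\eta=\sum_jf_{\eta,j}\otimes e_{\eta,j}\qquad(\eta\neq0).
\ee
Here $f_{\eta,j}$ and $e_{\eta,j}$ are dual bases of the root spaces $\gh_{\mp\eta}$, and
$\theta_\eta=0$ if $\eta$ is not a root.

The second follows from the quantum Kac--Kazhdan determinant \cite[\S4.1]{Jos}. For
transcendental $q$, the module $M(\lambda)$ is reducible if and only if
\be\label{KKq}
s(\gamma)\,q^{2(\lambda,\gamma)-n(\gamma,\gamma)}=1
\quad\text{for some positive root $\gamma$ and some integer }n\ge1 .
\ee

\subsection{Spaces of states and vertex operators}

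The spaces of states at level $k$ and their nomes are
\be\label{states}
\begin{gathered}
\cH(\lambda,\Lambda;\mu)=\bigoplus_{n\in\Z}\Sing_{\mu-n\delta}\bigl(L(\lambda)\otimes V_\Lambda\bigr),\\
p^*=s(\delta)q^{2(\lambda,\delta)},\qquad p=s(\delta)q^{2(\mu,\delta)} .
\end{gathered}
\ee
Let $\ev$ be the map which takes the coefficient of $v_\lambda$ in the first tensor factor.
If $M(\lambda)$ is irreducible, $\ev$ identifies $\cH(\lambda,\Lambda;\mu)$ with
$\bigoplus_nV_\Lambda[\mu-\lambda-n\delta]$ \cite{EV}. This is a sector of the module on
which the currents \eqref{dress} act, the finite parts of $\lambda$ and $\mu$ being the
dynamical parameters. For integrable $L(\lambda)$, \eqref{states} is the space of states of
the RSOS model \cite{JMO}. For $\mathfrak{sl}(2)$ at level one it then carries the deformed
Virasoro algebra \cite{JS}.

Let $W$ be a finite-dimensional module of type $1$ with a lattice stable under the $E_i$ and
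$F_i$. Let $W_z=W[z^{\pm1}]$ be its affinization, in which $z$ has weight $\delta$. Consider
weight-preserving intertwiners
\be\label{inter}
\Phi:V_\Lambda\to V_{\Lambda'}\hot W_z,\qquad
\Psi^*:W_z\otimes V_\Lambda\to V_{\Lambda'},\qquad
\Upsilon:L(\lambda)\to L(\lambda')\hot W_z ,
\ee
where the hat allows infinite sums of fixed total weight. Each of them is determined by its
\emph{leading coefficient}, the matrix element between highest vectors. We always normalize
the leading coefficients to be regular.

Following \cite{JMO,JS}, the vertex operators of type I and type II are
\begin{align}
\cV^{\rm I}(z)&=(\sP\otimes1)(1\otimes\Phi)
&&:\ \cH(\lambda,\Lambda;\mu)\to\cH(\lambda,\Lambda';\mu')\hot W_z,\label{VI}\\
\cV^{\rm II}(z)&=\sum_{n\in\Z}z^{-n}(1\otimes\Psi^*)(1\otimes\tau^n\otimes1)(\Upsilon\otimes1)
&&:\ \cH(\lambda,\Lambda;\mu)\to\cH(\lambda',\Lambda';\mu)((z)).\label{VII}
\end{align}
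Here $\tau$ is multiplication by $z$ in $W_z$, and $\sP$ is the projection onto
$\cH(\lambda,\Lambda';\mu')$ along the images of the $F_i$ and the other weight spaces.
Lemma \ref{proj} shows that $\sP$ exists in the cases we consider. We omit the customary
overall fractional power of $z$. For irreducible Verma modules, \eqref{VI} is $\Phi$
multiplied by the inverse fusion operator of \cite{EV}. Up to conventions this is the
definition of the elliptic vertex operators by the face-type twistor \cite{JKOS97}.

\section{Root of unity limit}

From now on $s$ is any character with
\be
s^r=1,\qquad s(\delta)=\omega ,
\ee
and $r(\lambda,\delta)=m^*$. Then the nomes in \eqref{states} are those of \eqref{limit}. The
values of $s$ on the finite roots are free. They specify the $r$-th roots of unity to which the
multiplicative dynamical parameters tend. Define
\be
\fa=\hh\oplus\bigoplus_{s(\gamma)=1}\gh_\gamma,\qquad \fa_\pm=\fa\cap\fn_\pm ,
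\ee
and let $\Delta^\fa_+$ be the set of positive roots of $\fa$.

This is a winding subalgebra (see appendix A). It is isomorphic to $\gh$, with null root
$r\delta$. Let $\rho_\fa$ be its Weyl vector. We write $M^\fa(\lambda)$ and $L^\fa(\lambda)$ for
its Verma and irreducible modules of highest weight $\lambda-\rho_\fa$, which have level
$\kappa=m^*-h^\vee$. We write $\Sing^\fa_\mu$ for the $\fa_+$-invariants of weight
$\mu-\rho_\fa$. We regard
\be\label{incl}
M^\fa(\lambda)=U(\fa_-)v_\lambda\ \subset\ U(\fn_-)v_\lambda=\bar M(\lambda),
\ee
an inclusion of $\fa_-$-modules which shifts weights by a constant.

Generic and admissible weights of $\fa$ are defined in appendix A. So are the coset modules
$\mathcal C(\lambda,\Xi;\mu)$, labelled by integrable weights $\Xi$ of level $kr$, their vertex
operators, and the winding multiplicity spaces $\mathcal B(\Lambda,\Xi)$.

\begin{thm}\label{main}
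Let $\g$ be simple, $k,r\ge1$ and $m,m^*\ne0$. Let $\lambda$ be generic (respectively
admissible) for $\fa$.
\begin{enumerate}
\item[(a)] The limit of $L(\lambda)$ is $U(\fn_-)\otimes_{U(\fa_-)}L^\fa(\lambda)$. The module
$L(\lambda)\otimes V_\Lambda$ is a direct sum of modules $L(\mu)$ with $\mu$ generic
(respectively admissible).
\item[(b)] For every generic or admissible $\mu$, the following subspaces of
$\bar L(\lambda)\otimes\bar V_\Lambda$ are equal:
\be\label{mainH}
\bar\cH(\lambda,\Lambda;\mu)=\bigoplus_\Xi\mathcal C(\lambda,\Xi;\mu)\otimes\mathcal B(\Lambda,\Xi).
\ee
\item[(c)] Every vertex operator $\cV(z)$ of type I or II between these spaces is regular. Its
limit is a finite sum
\be\label{mainV}
\bar\cV(z)=\sum_a\cV_a^{\rm cos}(z^r)\otimes\chi_a(z).
\ee
The $\cV_a^{\rm cos}$ are coset vertex operators of the same type. The $\chi_a$ act between the
spaces $\mathcal B$, are given by \eqref{chi}, and do not depend on $m$, $\lambda$ or $\mu$.
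\end{enumerate}
\end{thm}

Consider a matrix element or a graded trace of a product of vertex operators. Each of its
coefficients is a finite sum of products of matrix elements. By (b) and (c), these blocks on the
sphere and on the torus converge coefficient by coefficient. Their limits are finite sums of coset
blocks in the variables $z_j^r$, multiplied by the corresponding blocks of the $\chi_a$.

\subsection{Extremal projector}

Let $H_\eta\subset\hh^*$ be the hyperplane $\ell_\eta=0$. Call $\mu$ \emph{dominant} if it lies
on no $H_{n\gamma}$ with $\gamma\in\Delta_+^\fa$ and $n\ge1$. Equivalently, $(\mu,\delta)\neq0$
and $(\mu,\gamma^\vee)\notin\Z_{<0}$ for all real $\gamma\in\Delta_+^\fa$. Generic and admissible
weights are dominant. We let a tensor $y\otimes x\in U^-\otimes U^+$ act on modules as $yx$.

\begin{lem}\label{proj}
Let $\mu$ be dominant. There is a series $\sP=\sum_{\eta\in\cQ_+}\sP_\eta$, with
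$\sP_0=1\otimes1$ and $\sP_\eta\in U_A^-[-\eta]\otimes U_A^+[\eta]$, with the following
properties.
\begin{enumerate}
\item[(i)] For every module $N$ of type $s$ with weights bounded above, $\sP$ projects
$N[\mu-\rho]$ onto $\Sing_\mu N$ along $\sum_iF_iN$.
\item[(ii)] The limit $\sP^\fa$ of $\sP$ has its components in $U(\fa_-)\otimes U(\fa_+)$, and has
the same property for $\fa$-modules in the weight $\mu-\rho_\fa$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: construction.} Treat $\hbar$ and $\mu$ as variables. Let $I_\mu=U^-\otimes U^+$ be
the module of type $s$ freely generated by a vector $1_\mu$ of weight $\mu-\rho$, completed with
respect to the degree in $U^+$. By \eqref{cas}, $\Omega$ is triangular for this degree. In the
weight $\mu-\rho$ its diagonal entries are the $c_\eta(\mu)$, and $c_\eta\not\equiv1$ for
$\eta\neq0$. So there is a unique fixed vector $\sP1_\mu$ with $\sP_0=1\otimes1$. With the
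product $(y\otimes x)*(y'\otimes x')=yy'\otimes x'x$, it is given by
\be\label{rec}
(1-c_\eta)\,\sP_\eta=\sum_{0<\eta'\le\eta}c_{\eta-\eta'}\,q^{(\mu-\rho+\eta,\eta')}\,
\sP_{\eta-\eta'}*\Theta_{\eta'} .
\ee
The vector $E_i\sP1_\mu$ is fixed by $c_{\alpha_i}\Omega$, and the vector
$\sP F_i1_{\mu+\alpha_i}\in I_{\mu+\alpha_i}$ is fixed by $\Omega$. On the weight spaces
concerned, both operators are triangular with diagonal entries $c_\eta(\mu)$, $\eta\ge\alpha_i$.
Hence
\be\label{EP}
E_i\sP1_\mu=0,\qquad \sP F_i1_{\mu+\alpha_i}=0 .
\ee
Together with $\sP_0=1\otimes1$, these identities give (i) at every $\mu$ where $\sP$ has no pole.

\emph{Step 2: the limit.} By \eqref{qcl}, every term on the right of \eqref{rec} contains a factor
$\hbar$. If $s(\eta)\neq1$, then $1-c_\eta$ is invertible near $\hbar=0$. If $s(\eta)=1$, then
$1-c_\eta$ is $-\hbar\,\ell_\eta(\mu)$ times a holomorphic function equal to $1$ at $\hbar=0$. By
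induction, $\sP_\eta$ is holomorphic in $(\hbar,\mu)$ near $\hbar=0$, apart from poles on finitely
many hyperplanes $H_{\eta'}$. These hyperplanes do not depend on $\hbar$.

Away from them we can put $\hbar=0$. We get $\bar\sP_\eta=0$ if $s(\eta)\ne1$. If $s(\eta)=1$, only
the terms with $s(\eta')=1$ survive, and
\be\label{reccl}
\ell_\eta(\mu)\,\bar\sP_\eta+2\sum_{\gamma\in\Delta^\fa_+}\bar\sP_{\eta-\gamma}*\theta_\gamma=0 .
\ee
Up to a constant, the Casimir operator of $\fa$ acts in the weight $\mu-\rho_\fa$ as
$(\mu,\mu)+2\sum_{\gamma\in\Delta_+^\fa}\sum_j f_{\gamma,j}e_{\gamma,j}$. Thus \eqref{reccl} says
that $\sP^\fa=\bar\sP$ is its eigenvector with eigenvalue $(\mu,\mu)$ in the completion of
$U(\fa_-)\otimes U(\fa_+)$. The triangularity argument of Step 1 gives the analogue of \eqref{EP}
for $\fa$. It remains to show that $\sP$ has no pole at dominant $\mu$.

\emph{Step 3: the poles.} Suppose that some $\sP_\eta$ has a pole along a hyperplane $H$, and take
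$\eta$ minimal. Choose a very general point $(\hbar,\mu)$ with $\hbar$ small and $\mu\in H$. By this
we mean that $q$ is transcendental, and that each of the countably many equations
$s(\eta')q^{2(\mu,\eta')+c}=1$, with $\eta'\in\cQ$ and $c\in\mathbb{Q}$, holds there only if
$s(\eta')=1$ and $2(\mu,\eta')+c$ vanishes on all of $H$.

The component of $E_i\sP1_\mu=0$ of degree $\eta$ in $U^+$ reads
\be
(E_i\otimes1)\sP_\eta=-(1\otimes E_i)\sP_{\eta-\alpha_i},
\ee
where on the left $E_i$ acts on $U^-$ as in $M(\mu+\eta)$. The right hand side has no pole along
$H$. So the leading Laurent coefficient of $\sP_\eta$, which we may assume nonzero at our point,
gives a nonzero vector in $\Sing_\mu M(\mu+\eta)$.

By \eqref{cas} we then have $c_\eta(\mu)=1$, so $H=H_\eta$. Since $M(\mu+\eta)$ is reducible,
\eqref{KKq} gives a root $\gamma\in\Delta_+^\fa$ such that $(\mu,\gamma)$ is constant on $H$. Hence
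$\gamma$ is proportional to $\eta$. If $\gamma$ is real, it is primitive in $\cQ$, and
$\eta=n\gamma$ for an integer $n\ge1$. If $\gamma$ is imaginary, then $H_\eta=H_\gamma$. In both
cases $H$ contains no dominant weight.

Therefore each $\sP_\eta$ is holomorphic at $(0,\mu)$ for dominant $\mu$. The identities of Steps 1
and 2 extend there by continuity.
\end{proof}

Call a module $V$ of type $1$ \emph{bounded} if its weights lie below finitely many weights, its
weight spaces are finite-dimensional, and it is given with a lattice stable under the $E_i$ and
$F_i$. Its limit $\bar V$ is a $\gh$-module.

\begin{lem}\label{tens}
Let $V$ be bounded, $\lambda$ arbitrary and $\mu$ dominant. Then $\sP$ is regular on
$(M(\lambda)\otimes V)[\mu-\rho]$. Its limit takes values in
$\Sing_\mu^\fa(M^\fa(\lambda)\otimes\bar V)$, and coincides with $\sP^\fa$ on the subspace
$M^\fa(\lambda)\otimes\bar V$.
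\end{lem}

\begin{proof}
By \eqref{cop}, $x(v_\lambda\otimes v)=v_\lambda\otimes xv$ for $x\in U^+$. Also $U^-_A$ preserves
the lattice, and its limit is the usual action of $U(\fn_-)$ on a tensor product. So for $v\in V_A$
the vector $\sP(v_\lambda\otimes v)$ lies in the lattice, and its limit is
$\sP^\fa(v_\lambda\otimes\bar v)$.

Let $y\in U_A^-$ be homogeneous, and write it as an $A$-linear combination of monomials in the
$F_i$. Moving the $F_i$ to the second factor one at a time gives
\be\label{flat}
yv_\lambda\otimes v\equiv v_\lambda\otimes y^\flat v \pmod{\textstyle\sum_iF_i(M(\lambda)\otimes V)} .
\ee
Here $y^\flat\in U_A^-$ is obtained by reversing each monomial and multiplying it by
$(-1)^{\rm length}$ and a power of $q$. Its limit is $S(\bar y)$, where $S$ is the antipode of
$U(\fn_-)$. Hence $\sP(yv_\lambda\otimes v)=\sP(v_\lambda\otimes y^\flat v)$ lies in the lattice,
with limit $\sP^\fa(v_\lambda\otimes S(\bar y)\bar v)$. If $\bar y\in U(\fa_-)$, this equals
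$\sP^\fa(\bar yv_\lambda\otimes\bar v)$.
\end{proof}

The next lemma has no dominance assumption.

\begin{lem}\label{sing}
Let $N$ be a quotient of $M(\lambda)$ such that the image $N^\fa$ of $M^\fa(\lambda)$ in $\bar N$ is
a quotient $\fa$-module. Let $X$ be a finite-dimensional graded $U^+$-module with a $U^+_A$-stable
lattice. If a weight vector $\xi\in N_A\otimes X_A$ is killed by all $E_i$, then $\bar\xi$ lies in
$N^\fa\otimes\bar X$ and is killed by $\fa_+$.
\end{lem}

\begin{proof}
Let $\K_\zeta$ be the one-dimensional $U^+$-module of weight $\zeta$. The induced module
$V=U^-\otimes(X\otimes\K_\zeta)$ of type $1$ is bounded, and $\bar X\subset\bar V$ as
$\fn_+$-modules. Choose $\zeta$ so that the singular vector $\xi\otimes1\in N\otimes V$ has weight
$\mu-\rho$ with $\mu$ dominant. Lift it to a vector $\xi'$ in the lattice of $M(\lambda)\otimes V$.
Since $\xi\otimes1$ is fixed by $\sP$, it is the image of $\sP\xi'$. By Lemma \ref{tens}, $\bar\xi$
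is then the image of an $\fa_+$-invariant vector of $M^\fa(\lambda)\otimes\bar V$.
\end{proof}

\subsection{Spaces of states}

We now prove (a) and (b). Let $\lambda$ be generic or admissible. Let $\Sigma_\lambda$ be the set of
simple roots of its integral root system, and put $n_\gamma=(\lambda,\gamma^\vee)\in\Z_{>0}$ for
$\gamma\in\Sigma_\lambda$. In the generic case $\Sigma_\lambda$ is empty.

\begin{lem}\label{null}
There are singular vectors $u_\gamma v_\lambda\in M(\lambda)$, with
$u_\gamma\in U_A^-[-n_\gamma\gamma]$ for $\gamma\in\Sigma_\lambda$, such that
$L^\fa(\lambda)=U(\fa_-)/\sum_\gamma U(\fa_-)\bar u_\gamma$.
\end{lem}

\begin{proof}
Take a very general point $(\hbar,\lambda')$ with $(\lambda',\gamma^\vee)=n_\gamma$. By \eqref{KKq},
$\Sing_{\lambda'-\eta}M(\lambda')\ne0$ for some $\eta>0$. By \eqref{cas},
$2(\lambda',\eta)=(\eta,\eta)$ on the whole hyperplane, which forces $\eta=n_\gamma\gamma$.

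The existence of a singular vector at this depth is the vanishing of the maximal minors of the map
$(E_i)_i$ on $U^-[-n_\gamma\gamma]$. These minors are analytic for small $\hbar\ne0$, so they vanish
at $\lambda'=\lambda$ as well. Scale the resulting singular vector so that $u_\gamma\in U_A^-$ and
$\bar u_\gamma\ne0$. By Lemma \ref{sing} with $N=M(\lambda)$ and $X=\K$, the vector
$\bar u_\gamma v_\lambda$ is a singular vector of $M^\fa(\lambda)$. The claim now follows from
\eqref{KWmax}.
\end{proof}

\begin{lem}\label{dim}
For bounded $V$ and dominant $\mu$,
\be\label{dimeq}
\dim_\K\Sing_\mu\bigl(L(\lambda)\otimes V\bigr)=\dim_\C\Sing^\fa_\mu\bigl(L^\fa(\lambda)\otimes\bar V\bigr).
\ee
\end{lem}

\begin{proof}
Put $\nu=\mu-\lambda$. By Lemma \ref{proj}, each side is the dimension of a space of coinvariants,
for $U^-$ and for $\fa_-$ respectively. By \eqref{flat}, the first of these spaces is a quotient of
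the cokernel of
\be
(u_\gamma^\flat)_\gamma:\ \bigoplus_{\gamma\in\Sigma_\lambda}V[\nu+n_\gamma\gamma]\to V[\nu].
\ee
By Lemma \ref{null}, the second is exactly the cokernel of the limit $(S(\bar u_\gamma))_\gamma$ of
this map. The rank of a matrix cannot increase in the limit. This proves $\le$ in \eqref{dimeq}.

The endomorphism $v\mapsto\ev\sP(v_\lambda\otimes v)$ of $V[\nu]$ factors through
$\Sing_\mu(L(\lambda)\otimes V)$. By Lemma \ref{tens} its limit is
$\bar v\mapsto\ev\sP^\fa(v_\lambda\otimes\bar v)$. The vectors $\sP^\fa(v_\lambda\otimes\bar v)$ span
$\Sing^\fa_\mu(L^\fa(\lambda)\otimes\bar V)$. Moreover $\ev$ is injective on this space. Indeed, for
an $\fa_+$-invariant tensor, the first factors of maximal weight are $\fa_+$-invariant, and
$L^\fa(\lambda)$ is irreducible. So the rank of the limit is the right hand side of \eqref{dimeq}.
This proves $\ge$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
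Put
\be
J=U(\fn_-)\otimes_{U(\fa_-)}L^\fa(\lambda)=U(\fn_-)\Big/\sum_\gamma U(\fn_-)\bar u_\gamma .
\ee
Since the $u_\gamma v_\lambda$ vanish in $L(\lambda)$, the limit $\bar L(\lambda)$ is a quotient of
$J$. Apply Lemma \ref{dim} to a Verma module $V$ of type $1$, with highest weight chosen so that all
the weights $\mu$ which occur are dominant.

The coinvariants of $L(\lambda)\otimes V$ are spanned by $L(\lambda)$ tensored with the highest vector
of $V$. The coinvariants of $L^\fa(\lambda)\otimes\bar V$ are
$U(\fn_-)/\sum_\gamma S(\bar u_\gamma)U(\fn_-)$, which $S$ identifies with $J$. Hence each weight space
of $L(\lambda)$ is at least as large as that of $J$, and $\bar L(\lambda)=J$. The same count shows that
the $u_\gamma v_\lambda$ generate the maximal submodule of $M(\lambda)$. With \eqref{KWch} we obtain
\be\label{qKW}
\ch L(\lambda)=\sum_{\sigma\in\mathcal W_\lambda}\det(\sigma)\ch M(\sigma\lambda).
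\ee

Since $\ch V_\Lambda$ is Weyl invariant,
\be
\ch\bigl(L(\lambda)\otimes V_\Lambda\bigr)=\sum_\nu\dim V_\Lambda[\nu]
\sum_{\sigma\in\mathcal W_\lambda}\det(\sigma)\ch M(\sigma(\lambda+\nu)).
\ee
In the generic case each inner sum is $\ch L(\lambda+\nu)$, and $\lambda+\nu$ is generic. In the
admissible case $\lambda+\nu$ has positive level, so $\mathcal W_\lambda$ moves it into the closed
fundamental chamber. The inner sum is then zero, or by \eqref{qKW} it is $\pm\ch L(\mu)$ with $\mu$
admissible. Thus all composition factors are $L(\mu)$ with $\mu$ of the stated kind.

For such $\mu$ the functor $\Sing_\mu$ is exact by Lemma \ref{proj}, so its dimension is the
multiplicity of $L(\mu)$. It vanishes on highest weight modules with any other highest weight, because
their coinvariants in the weight $\mu-\rho$ vanish. Hence every singular vector of
$L(\lambda)\otimes V_\Lambda$ generates an irreducible submodule. These submodules account for the whole
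character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By (a) and the PBW theorem, the image of $M^\fa(\lambda)$ in $\bar L(\lambda)$ is $L^\fa(\lambda)$. A
singular vector in the lattice of $L(\lambda)\otimes V_\Lambda$ is the image of $\sP\xi'$ for any lift
$\xi'$ to the lattice of $M(\lambda)\otimes V_\Lambda$. Lemma \ref{tens} therefore gives
\be
\bar\cH(\lambda,\Lambda;\mu)\subset\bigoplus_n\Sing^\fa_{\mu-n\delta}\bigl(L^\fa(\lambda)\otimes\bar V_\Lambda\bigr),
\ee
and Lemma \ref{dim} gives equality. Inserting the branching rule \eqref{branch} yields \eqref{mainH}.
\end{proof}

\subsection{Vertex operators}

\begin{lem}\label{ups}
Let $\lambda$ and $\lambda'$ be generic or admissible. The three intertwiners \eqref{inter} are regular.
The limits $\bar\Phi$ and $\bar\Psi^*$ are $\gh$-intertwiners. The limit $\bar\Upsilon$ restricts to an
$\fa$-intertwiner $L^\fa(\lambda)\to L^\fa(\lambda')\hot\bar W_z$.
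\end{lem}

\begin{proof}
Put $\nu=\lambda-\lambda'$. Let $X$ be the quotient of the $U^+$-module
$\bigoplus_{\eta\in\cQ_+}W_z[\nu+\eta]$ by the terms in which the height of $\eta$ exceeds a given
bound. The image $\xi$ of $\Upsilon v_\lambda$ in $L(\lambda')\otimes X$ is killed by the $E_i$. Let
$j\ge0$ be minimal such that $\hbar^j\xi$ lies in the lattice. By Lemma \ref{sing}, the limit of
$\hbar^j\xi$ is an $\fa_+$-invariant vector of $L^\fa(\lambda')\otimes\bar X$.

If $j>0$, this vector is nonzero but is killed by $\ev$, because the leading coefficient is regular.
This contradicts the irreducibility of $L^\fa(\lambda')$, as in the proof of Lemma \ref{dim}. Hence
$j=0$ for every bound. So $\Upsilon v_\lambda$ lies in the lattice, and its limit is an
$\fa_+$-invariant vector of $L^\fa(\lambda')\hot\bar W_z$. Since $\Upsilon$ commutes with $U_A^-$, it
is regular and $\bar\Upsilon$ commutes with $\fn_-$. The assertions about $\Upsilon$ follow.

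The operator $\Phi$ is the special case $r=1$. For $\Psi^*$, let $v$ be the highest vector of
$V_\Lambda$, and put $\psi(\mathsf w)=\Psi^*(\mathsf w\otimes v)$ for $\mathsf w\in W_z$. Then
$E_i\psi(\mathsf w)=q^{(\alpha_i,\Lambda)}\psi(E_i\mathsf w)$. As $\bar V_{\Lambda'}$ is irreducible, a
vector of $V_{\Lambda'}$ below the highest weight lies in the lattice as soon as its images under all
$E_i$ do. So $\psi$ is regular, by induction on the depth. The vectors $\mathsf w\otimes v$ generate the
lattice of $W_z\otimes V_\Lambda$ over $U_A^-$, and hence $\Psi^*$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
A matrix element of \eqref{VI} or \eqref{VII} involves finitely many terms, because the weights of
$L(\lambda')$ and $V_{\Lambda'}$ are bounded above. By Lemmas \ref{tens} and \ref{ups}, both operators are
regular. On $\bar\cH\subset L^\fa(\lambda)\otimes\bar V_\Lambda$ their limits are
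\be\label{limV}
(\sP^\fa\otimes1)(1\otimes\bar\Phi),\qquad
\sum_nz^{-n}(1\otimes\bar\Psi^*)(1\otimes\tau^n\otimes1)(\bar\Upsilon\otimes1).
\ee
Insert the decomposition \eqref{chi} of $\bar\Phi$ and $\bar\Psi^*$. The operators $\sP^\fa$ and
$\bar\Upsilon$ do not act on the spaces $\mathcal B$. So \eqref{limV} takes the form \eqref{mainV}, with
the coset vertex operators \eqref{cosV}.
\end{proof}

The operators $\Phi$ and $\Psi^*$ are the usual $q$-vertex operators of integrable modules. The next
statement shows that enough operators $\Upsilon$ exist.

\begin{prop}
Suppose that $\lambda,\lambda'$ are generic, or that they are admissible and $W$ is minuscule. Then
every vector of $W_z[\lambda-\lambda']$ is the leading coefficient of some $\Upsilon$. Consequently every
$\fa$-intertwiner $L^\fa(\lambda)\to L^\fa(\lambda')\hot\bar W_z$ occurs as a limit.
\end{prop}

\begin{proof}
Put $\nu=\lambda-\lambda'$ and $n'_\gamma=(\lambda',\gamma^\vee)$. We may assume that $\nu$ is a weight of
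$W_z$, so that $\Sigma_{\lambda'}=\Sigma_\lambda$. For $\gamma\in\Sigma_\lambda$, the weights
$\nu+n'_\gamma\gamma$ and $\nu-n_\gamma\gamma$ pair with $\gamma^\vee$ to $\pm(n_\gamma+n'_\gamma)$. This is
at least $2$ in absolute value, so neither is a weight of $W_z$.

Singular vectors of $L(\lambda')\hot W_z$ correspond to $U^+$-maps from the graded dual of $L(\lambda')$,
twisted by a weight, to $W_z$. This dual is an irreducible lowest weight module. By the proof of (a) and the
Chevalley involution, it is cyclic over $U^+$ with relations in the degrees $n'_\gamma\gamma$. These
relations hold for every vector of $W_z[\nu]$. So every such vector defines a map
$M(\lambda)\to L(\lambda')\hot W_z$.

The image of $u_\gamma v_\lambda$ is a singular vector with leading coefficient in
$W_z[\nu-n_\gamma\gamma]=0$, so it vanishes. Thus the map factors through $L(\lambda)$. The last assertion
holds because an $\fa$-intertwiner is determined by its leading coefficient.
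\end{proof}

\subsection{Currents and central charge}

The parafermions of \cite{IOY14,IOY17} can now be identified for all $\g$ and $k$. Take $s$ trivial on the
finite roots and put $w=z^r$. Let
\be
h^i_n=\alpha_i\otimes t^{rn},\qquad J_i^\pm(w)=\sum_n\bar x^\pm_{i,rn}w^{-n-1}
\ee
be the generators of $\fa$, which has level $kr$ on $\bar V_\Lambda$. The level-$kr$ parafermions
\cite{Gep}, with their zero-mode factors included, are the fields $\psi_i^\pm$ defined by
\be
J_i^\pm(w)=\exp\Bigl(\pm\frac1{kr}\sum_{n>0}\frac{h^i_{-n}}nw^n\Bigr)\,\psi_i^\pm(w)\,
\exp\Bigl(\mp\frac1{kr}\sum_{n>0}\frac{h^i_n}nw^{-n}\Bigr).
\ee
They commute with the $h^j_n$ for $n\ne0$.

In \eqref{Dpm} the terms with $r\nmid n$ tend to zero. For the others we use $p^{rn}=q^{2mn}$ and
$p^{*rn}=q^{2m^*n}$, and find
\be
\bar D_i^+=\exp\Bigl(\frac1{m^*}\sum_{n>0}\frac{h^i_{-n}}nw^n\Bigr),\qquad
\bar D_i^-=\exp\Bigl(-\frac1m\sum_{n>0}\frac{h^i_n}nw^{-n}\Bigr).
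\ee
Put $\beta=m^*/m$, so that $\frac1{kr}+\frac1{m^*}=\frac1{kr\beta}$ and
$\frac1{kr}-\frac1m=\frac\beta{kr}$. Define
\be
\phi_i(w)=\frac{1}{\sqrt{kr\beta}}\sum_{n>0}\frac{h^i_{-n}}nw^n-\sqrt{\frac{\beta}{kr}}\sum_{n>0}\frac{h^i_n}nw^{-n},
\ee
which satisfies $\langle\phi_i(w)\phi_j(w')\rangle=(\alpha_i,\alpha_j)\log(1-w'/w)$. Then the modes of
\eqref{dress} with index divisible by $r$ have the limits
\be
\begin{split}
\sum_ne_{i,rn}w^{-n-1}&\ \longrightarrow\ \psi_i^+(w):e^{\phi_i(w)/\sqrt{kr\beta}}:e^{-Q_i},\\
\sum_nf_{i,rn}w^{-n-1}&\ \longrightarrow\ \psi_i^-(w):e^{-\sqrt{\beta/kr}\,\phi_i(w)}: .
\end{split}
\ee
These are the two parafermionic screening currents, at level $kr$.

The spaces $\mathcal C$ in \eqref{mainH} carry the coset Virasoro algebra. With $b^2=-\beta$, its central
charge \eqref{cc} is
\be
c_{\rm cos}=\frac{kr\dim\g}{kr+h^\vee}-\frac{kr\,h^\vee\dim\g}{m\,m^*}
=\frac{kr\dim\g}{kr+h^\vee}+\frac{h^\vee\dim\g}{kr}\Bigl(b+\frac1b\Bigr)^2 .
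\ee
For $\g=\mathfrak{sl}(2)$ and $k=1$ this is the value found in \cite{IOY17}. Their parameter $R$ is related
to ours by $2\hbar=(\sqrt\beta-1/\sqrt\beta)R$. For $\g=\mathfrak{sl}(N)$ and $k=1$, the two factors of
\eqref{mainH} together give
\be
c_{\rm cos}+c_{\rm wind}=r(N-1)+\frac{N^3-N}{r}\Bigl(b+\frac1b\Bigr)^2 .
\ee
Adding $r$ for the $U(1)$ factor gives the central charge computed from M5-branes in \cite{NT}.

\subsection{The case $\g=\mathfrak{sl}(2)$}

The degeneration can be seen directly in the two-dimensional representation. One entry of the face-type
twistor is the series on the left below \cite[\S3.2]{JKOS97}. For generic $a$ and with \eqref{limit},
\be
{}_2\phi_1\!\left({q^{2a+2},\,q^2\atop q^{2a}};p,\,pq^{-2}z\right)\ \longrightarrow\
{}_2F_1\!\left(\frac{a+1}m,\frac1m;\frac am;z^r\right).
\ee
Indeed, in the coefficient of $z^{rj}$ the numerator and the denominator each have $2j$ factors which vanish
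at $\hbar=0$, and the other factors cancel in the limit. In all other coefficients the numerator has one more
vanishing factor than the denominator. The limit is a hypergeometric function of the kind which solves the KZ
equation at level $m-2$, in the variable $z^r$.

Finally let $k=1$, let $s$ be trivial on the finite root $\alpha$, and let $m\ge r+2$ be an integer prime to
$r$. Let $(\lambda,\alpha)$ be an integer between $1$ and $m-r-1$. The parameters lie on the curve
$q^2=\mathsf x^r$, $p=\mathsf x^m$, and Theorem \ref{main} applies at two of its points.
\begin{itemize}
\item At $\mathsf x=1$ it applies with trivial $s$. The limit is the Virasoro minimal model $(m-r,m)$, which
is non-unitary for $r>1$.
\item At the point with $\mathsf x^r=1$ and $\mathsf x^m=\omega$, the limit is the unitary coset
$\slh(2)_r\oplus\slh(2)_{m-2-r}/\slh(2)_{m-2}$, multiplied by the winding coset.
\end{itemize}
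One family of deformed modules and vertex operators thus connects these two conformal theories. For example,
$(m,r)=(5,2)$ connects the minimal model $(3,5)$ with $c=-3/5$ to the theory with
$c_{\rm cos}+c_{\rm wind}=7/10+1/2$.

\appendix
\section{Winding subalgebras and the coset construction}

\paragraph{Winding subalgebras \cite{KW90,Bou}.}
If $s$ is trivial on the finite roots, then $\fa$ is spanned by $\g[t^{\pm r}]$ and $\hh$. It is isomorphic to
$\gh$, and its canonical central element is $r$ times that of $\gh$. In general
$s(\alpha)=\omega^{-\langle\alpha,\varpi\rangle}$ on finite roots, for a coweight $\varpi$. Then $\fa$ is the
image of the previous algebra under the spectral flow
$e_\alpha\otimes t^n\mapsto e_\alpha\otimes t^{n+\langle\alpha,\varpi\rangle}$. The height function of $\gh$
vanishes on no root of $\fa$ and is positive on $r\delta$. So $\Delta_+^\fa$ is Weyl conjugate to the standard
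positive system of $\fa$.

The module $\bar V_\Lambda$ is integrable for $\fa$, of level $kr$, and decomposes as
\be\label{branch}
\bar V_\Lambda=\bigoplus_\Xi V^\fa_\Xi\otimes\mathcal B(\Lambda,\Xi).
\ee
Here $\Xi$ runs over the finitely many integrable highest weights of level $kr$ modulo $\C\delta$, with
representatives in $\Lambda+\cQ$, and $\mathcal B(\Lambda,\Xi)$ is graded by $\Z\delta$.

Take a matrix element of a $\gh$-intertwiner $\bar\Phi$ or $\bar\Psi^*$ between homogeneous vectors of the spaces
$\mathcal B$. Up to a power of $z$ it is an $\fa$-intertwiner of the same type between the modules $V_\Xi^\fa$.
Such intertwiners are determined by their leading coefficients, so they have finite bases $\Phi_a$ and $\Psi_a^*$.
Expanding in these bases defines operators $\chi_a$ and $\chi_a^*$ on the spaces $\mathcal B$:
\be\label{chi}
\bar\Phi(z)=\sum_a\Phi_a(z^r)\otimes\chi_a(z),\qquad
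\bar\Psi^*(z)=\sum_a\Psi^*_a(z^r)\otimes\chi^*_a(z).
\ee
In \eqref{mainV} we write $\chi_a$ for both. The argument $z^r$ indicates that each component of an
$\fa$-intertwiner along a weight vector of $\bar W$ is a power of $z$ times a series in $z^r$. If $\bar W$ is an
evaluation module, then $\Phi_a$ and $\Psi^*_a$ are primary fields of the WZW model at level $kr$.

\paragraph{Generic and admissible weights.}
Let $(\lambda,\delta)\ne0$. The real roots $\gamma$ of $\fa$ with $(\lambda,\gamma^\vee)\in\Z$ form the integral
root system of $\lambda$. Let $\Sigma_\lambda$ be its set of simple roots and $\mathcal W_\lambda$ its Weyl group.

We call $\lambda$ \emph{generic} if this system is empty. Then $M^\fa(\lambda)$ is irreducible \cite{KK}. Generic
weights exist at every non-critical level.

We call $\lambda$ \emph{admissible} if $(\lambda,\gamma^\vee)>0$ for all positive integral roots, and the integral
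roots span the same rational vector space as all roots. This is the condition of Kac and Wakimoto \cite{KW88} for
$\lambda-\rho_\fa$. It includes the integrable weights, which give the unitary series, and it implies
$(\lambda,\delta)>0$. In this case $M^\fa(\lambda)$ has, for each $\gamma\in\Sigma_\lambda$, a singular vector
$v_\gamma$ at depth $n_\gamma\gamma$, unique up to a scalar \cite{KK,KT}. By \cite{KW88},
\be\label{KWmax}
L^\fa(\lambda)=M^\fa(\lambda)\Big/\sum_{\gamma\in\Sigma_\lambda}U(\fa_-)v_\gamma ,
\ee
\be\label{KWch}
\ch L^\fa(\lambda)=\sum_{\sigma\in\mathcal W_\lambda}\det(\sigma)\ch M^\fa(\sigma\lambda).
\ee
Both formulas hold trivially for generic $\lambda$.

\paragraph{Coset construction \cite{GKO}.}
The modules of the coset $\gh_{kr}\oplus\gh_\kappa/\gh_{kr+\kappa}$ are the multiplicity spaces
\be
\mathcal C(\lambda,\Xi;\mu)=\bigoplus_{n\in\Z}\Sing^\fa_{\mu-n\delta}\bigl(L^\fa(\lambda)\otimes V^\fa_\Xi\bigr).
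\ee
Its vertex operators of type I and II come from the factorization of WZW vertex operators:
\be\label{cosV}
(\sP^\fa\otimes1)(1\otimes\Phi_a),\qquad
\sum_nz^{-n}(1\otimes\Psi_a^*)(1\otimes\tau^n\otimes1)(\Upsilon^\fa\otimes1).
\ee
Here $\Upsilon^\fa:L^\fa(\lambda)\to L^\fa(\lambda')\hot\bar W_z$ is an $\fa$-intertwiner. The first operator is the
coset factor of a field of level $kr$. The second is the invariant product of a field of level $\kappa$ and a field
of level $kr$.

Put $c(x)=x\dim\g/(x+h^\vee)$. The spaces $\mathcal C$ and $\mathcal B$ carry Virasoro algebras with central
charges \cite{GKO,KW90}
\be\label{cc}
c_{\rm cos}=c(kr)+c(\kappa)-c(kr+\kappa),\qquad c_{\rm wind}=r\,c(k)-c(kr).
\ee

\end{document}
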